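\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\newcommand{\nc}{\newcommand}
\nc{\Uq}{\mathbf{U}}
\nc{\Ui}{\mathbf{U}^\imath}
\nc{\Nq}{\mathbf{N}}
\nc{\I}{\mathbb{I}}
\nc{\Z}{\mathbb{Z}}
\nc{\R}{\mathbb{R}}
\nc{\C}{\mathbb{C}}
\nc{\cH}{\mathcal{H}}
\nc{\cC}{\mathcal{C}}
\nc{\cF}{\mathcal{F}}
\nc{\cK}{\mathcal{K}}
\nc{\cM}{\mathcal{M}}
\nc{\cA}{\mathcal{A}}
\nc{\bY}{\mathbf{Y}}
\nc{\bT}{\mathbf{T}}
\nc{\bTh}{\boldsymbol{\Theta}}
\nc{\gTh}{\grave{\boldsymbol{\Theta}}}
\nc{\bphi}{\boldsymbol{\phi}}
\nc{\bom}{\boldsymbol{\omega}}
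\nc{\mi}{^{-1}}
\nc{\low}{\mathrm{low}}
\nc{\op}{\mathrm{op}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}

\title[Factorization for arbitrary Satake diagrams]{Factorization of Drinfeld--Cartan series for affine quantum symmetric pairs: arbitrary Satake diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Prze\'{z}dziecki proved a factorization formula for the Drinfeld--Cartan series of the quasi-split affine quantum symmetric pairs of type $\mathsf{AIII}$. We determine the exact range of validity of this formula. For every affine Satake diagram, twisted or untwisted, with or without black nodes, and for all parameters, we construct commuting series in the coideal subalgebra which factorize, and we show that nothing else does. In particular, the formula holds at every node if and only if the diagram is quasi-split and its involution fixes a special node. The construction rests on a theorem of Harish-Chandra type, valid for all symmetrizable Kac--Moody algebras. We deduce a coproduct formula and obtain boundary $q$-characters for all affine Satake diagrams.
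\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Loop presentations and factorization formulae}

A quantum loop algebra $\Uq$ contains a commutative subalgebra $\cH$ generated by the coefficients of Drinfeld's currents $\bphi_i^\pm(z)$. Its spectrum on finite-dimensional modules is recorded by the $q$-characters of \cite{FR}. For the coideal subalgebra $\Ui\subset\Uq$ of an affine quantum symmetric pair, currents $\gTh_i(z)$ with a similar role come from the loop presentations of \cite{LW, Zh22, LWZ1, LWZ2, LPWZ}, which build on \cite{BaK}. These cover the untwisted quasi-split Satake diagrams whose involution $\tau$ fixes the affine node.

The two families of currents were compared in the split classical types by Prze\'{z}dziecki \cite{Pr} and Li--Prze\'{z}dziecki \cite{LP25}. The main theorem of \cite{LP26} extends the comparison to quasi-split type $\mathsf{AIII}$. It is the \emph{factorization formula}
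\begin{equation}\label{eq:LP}
\gTh_i(z)\equiv K_iK_{\tau(i)}\mi\,\bphi_i^-(z\mi)\,\bphi^+_{\tau(i)}(Cz)\quad \mod \Uq_+[[z]],
\end{equation}
where $C$ is a scalar and $\Uq_+$ is spanned by the elements of positive finite weight. It leads to a coproduct formula and to a theory of boundary $q$-characters. The proof reduces to rank one by calculations with reduced expressions.

Two later works are closely related. Baseilhac and Gainutdinov \cite{BG} study the currents of the $q$-Onsager algebra through a tensor $K$-matrix evaluated on a two-dimensional module. Appel, Li, Prze\'{z}dziecki and Vlaar \cite{ALPV} construct, in quasi-split type, a topological coideal subalgebra for the Drinfeld coproduct, whose Cartan currents are products as in \eqref{eq:LP} by definition. They expect a triangular factor of the $K$-matrix to conjugate $\Ui$ into such a subalgebra.

\subsection{Arbitrary Satake diagrams}

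All of this concerns quasi-split diagrams. However, \eqref{eq:LP} can be read without a loop presentation of $\Ui$: it says that certain elements of $\cH$ are congruent to elements of $\Ui$ modulo $\Uq_+$. One may therefore ask, for any affine quantum symmetric pair, which elements of $\cH$ have this property. We answer this question completely.

Let $(X,\tau)$ be a Satake diagram on an affine Dynkin diagram $\I=\I_0\cup\{0\}$, with black nodes $X$ and null root $\delta=\sum a_i\alpha_i$. Put $\sigma=w_X\tau$. The algebra $\Ui$ has Letzter--Kolb generators
\[
B_i=F_i+c_iT_{w_X}(E_{\tau(i)})K_i\mi+\mathsf s_iK_i\mi\qquad (i\notin X).
\]
Two adjustments to \eqref{eq:LP} are needed. First, we use the currents $\bY_i^\pm(z)$ attached to the fundamental weights $\varpi_i$, in place of the currents $\bphi_i^\pm(z)$ attached to the simple roots. Secondly, we allow any closed Weyl chamber $\cC=w\cC_0$ of the finite root system. This means that $\cH$ and $\Uq_+$ are replaced by their images under Lusztig's automorphism $T_w$, denoted $\cH_\cC$ and again $\Uq_+$. We put $\bY^\pm_{w\varpi_i}(z)=T_w\bY_i^\pm(z)$ and
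\[
\Gamma_\cC=\{w\varpi_i\mid i\in\I_0\}\cap\sigma\cC.
\]
For instance, if $0\notin X$, $\tau(0)=0$ and $w=1$, then $\Gamma_\cC$ consists of the $\varpi_i$ for all the white nodes $i\in\I_0$. Let $\Uq_+^\sigma\subset\Uq_+$ be the span of the elements of $\sigma$-invariant weight, and let
\begin{equation}\label{eq:C}
C=\epsilon\prod_{i\notin X}\bigl(-c_i\,q^{(\alpha_i,\alpha_i+\sigma\alpha_i)/2}\bigr)^{a_i},\qquad
\epsilon=\begin{cases}-1&\text{in type }\mathsf A_{2n}^{(1)}\text{ with }\tau\neq\id,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Main results}

In Theorems \ref{A}, \ref{B} and \ref{D}, the affine Satake diagram, the parameters and the chamber are arbitrary.

\begin{ithm}[Theorem \ref{thm:main}]\label{A}
For each $\gamma\in\Gamma_\cC$ there is a unique series $\bTh_\gamma(z)\in\Ui[[z]]$ such that
\[
\bTh_\gamma(z)\equiv\bY^-_\gamma(z\mi)\,\bY^+_{\tau\gamma}(Cz)\quad\mod\Uq_+^\sigma[[z]].
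\]
These series commute. Moreover, for a triangular factor $\Upsilon_+$ of the quasi $K$-matrix, independent of $\gamma$, one has the equality
\[
\bTh_\gamma(z)=\Upsilon_+\,\bY^-_\gamma(z\mi)\,\bY^+_{\tau\gamma}(Cz)\,\Upsilon_+\mi .
\]
\end{ithm}

For the diagrams with a loop presentation listed above, we identify these series with the $\gTh_i(z)$, up to a linear change of their logarithms (Proposition \ref{pro:LW}). Thus Theorem \ref{A} contains \eqref{eq:LP}. A first new example is type $\mathsf{AII}$, where $X$ is the set of odd nodes of $\mathsf A_{2n-1}^{(1)}$. There we obtain one series for each even node of $\I_0$, with $C=(-q)^nc_0c_2\cdots c_{2n-2}$.

The next result shows that Theorem \ref{A} cannot be enlarged.

\begin{ithm}[Theorem \ref{thm:converse} and Proposition \ref{pro:count}]\label{B}
An element of $\cH_\cC$ is congruent to an element of $\Ui$ modulo $\Uq_+$ if and only if it lies in the algebra generated by the $K_\mu$ with $\sigma\mu=-\mu$ and the coefficients of $\bY^-_\gamma(z\mi)\bY^+_{\tau\gamma}(Cz)$, $\gamma\in\Gamma_\cC$.

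If $\I\setminus X$ has $r$ orbits under $\tau$, then the maximal number of $\tau$-orbits in $\Gamma_\cC$, as $\cC$ varies, is $r-1$. Some $\Gamma_\cC$ has $|\I_0|$ elements if and only if $X=\varnothing$ and $\tau$ fixes a special node.
\end{ithm}

Theorem \ref{A} comes from a statement about an arbitrary quantum Kac--Moody algebra $\Uq'$. Write $B_i=F_i+\theta(F_i)+\mathsf s_iK_i\mi$, with $\theta$ the automorphism \eqref{eq:theta}. Let $\lambda$ be a $\sigma$-invariant real linear form on the root lattice. Call an element $y$ of weight $-\mu\neq0$ in the negative part of $\Uq'$ \emph{stable} if $\lambda(\mu)=0$ and $\Delta(y)\equiv y\otimes K_\mu\mi+1\otimes y$ modulo $\Uq'\otimes\Uq'_{\lambda>0}$.

\begin{ithm}[Theorem \ref{thm:hc}]\label{Cthm}
In every symmetrizable type, the projection $\Ui\cap\Uq'_{\lambda\geq0}\to\Uq'_{\lambda=0}$ is injective. Its image is generated by the black subalgebra $\Uq_X$, the $K_\mu$ with $\sigma\mu=-\mu$, and one element $y+\theta(y)+\mathsf s_yK_\mu\mi$ for each stable $y\notin\Uq_X$, where $\mathsf s_y$ is a scalar.
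\end{ithm}

The required elements of $\Ui$ are matrix coefficients of the tensor $K$-matrix, which goes back to Sklyanin \cite{Sk} and was constructed in universal form in \cite{Ko20, AV24}. Stability is modelled on slope subalgebras (see, e.g., \cite{Ne}). The proofs of Theorems \ref{A}--\ref{Cthm} use neither a loop presentation of $\Ui$ nor a relative braid group action.

The applications of \eqref{eq:LP} given in \cite{LP26} extend as well.

\begin{ithm}[Theorems \ref{thm:coproduct} and \ref{thm:qchar}]\label{D}
For $\gamma\in\Gamma_\cC$ one has $\Delta(\bTh_\gamma(z))\equiv\bTh_\gamma(z)\otimes\bTh_\gamma(z)$ modulo $(\Ui\otimes\Uq_+)[[z]]$. The joint spectrum of these series defines a boundary $q$-character compatible with that of Frenkel and Reshetikhin.
\end{ithm}

\subsection{Scope and future directions}

We take $q$ to be generic, as in the works we quote. Appendix \ref{app} shows that the series and both congruences specialize to every $q\in\C^\times$ which is not a root of unity. Theorem \ref{B} is proved for generic $q$ only. It rules out further factorization formulae, but not larger commutative subalgebras of $\Ui$ of a different nature. We do not construct a loop presentation of $\Ui$.

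\subsection{Organization}

Section \ref{sec:prelim} collects the known results that we use. Theorem \ref{Cthm} is proved in \S\ref{sec:KM}. In \S\ref{sec:braid} we study how the Cartan currents depend on the chamber. Theorems \ref{A} and \ref{B} are proved in \S\ref{sec:fact}, and Theorem \ref{D} in \S\S\ref{sec:cop}--\ref{sec:qchar}.

\section{Quantum symmetric pairs}\label{sec:prelim}

The ground field $\Bbbk$ is an algebraic closure of $\C(q)$.

\subsection{Quantum Kac--Moody algebras}\label{ss:KM}

Fix an indecomposable symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in\I}$, with root lattice $Q\supset Q^+$, Weyl group $W$ and form $(\alpha_i,\alpha_j)=d_ia_{ij}$. Put $q_i=q^{d_i}$. Let $\Uq'$ be the quantum group generated by $E_i$, $F_i$ and $K_\mu$ ($\mu\in Q$), with $K_i=K_{\alpha_i}$ and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i\mi+1\otimes F_i .
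\]
It is graded by weights in $Q$, and has a triangular decomposition $\Nq^-\otimes\Uq^0\otimes\Nq^+$, where $\Nq^+$ is generated by the $E_i$ and $\Nq^-$ by the $F_i$.

Let $T_i$ be the automorphism $T''_{i,1}$ of \cite[37.1]{Lu}. On integrable modules it is conjugation by an operator built from $E_i$, $F_i$ and $K_i$. The involution
\[
\omega\colon E_i\mapsto-q_iF_i,\qquad F_i\mapsto-q_i\mi E_i,\qquad K_\mu\mapsto K_\mu\mi
\]
reverses the coproduct and commutes with every $T_i$ (cf.\ \cite[37.2.4]{Lu}).

Let $\Xi=\sum_{\mu\in Q^+}\Xi_\mu$ be the inverse of Lusztig's quasi $R$-matrix. Each $\Xi_\mu$ is a nondegenerate tensor in $\Nq^-_{-\mu}\otimes\Nq^+_\mu$, and $\Xi_0=1$. Let $\kappa$ be the algebra automorphism of $\Uq'\otimes\Uq'$ given by $\kappa(x\otimes y)=xK_\nu\mi\otimes K_\mu\mi y$ for $x,y$ of weights $\mu,\nu$. By \cite[4.1--4.2]{Lu},
\begin{equation}\label{R1}
\Xi\,\Delta(u)=\kappa(\Delta^\op(u))\,\Xi,\qquad\Xi_{21}\,\Delta^\op(u)=\kappa(\Delta(u))\,\Xi_{21},
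\end{equation}
\begin{equation}\label{R2}
\begin{aligned}
(\Delta\otimes\id)(\Xi)&=\textstyle\sum_{\mu,\nu}(\Xi_\mu)_{13}(1\otimes K_\mu\mi\otimes1)(\Xi_\nu)_{23},\\
(\Delta\otimes\id)(\Xi_{21})&=\textstyle\sum_{\mu,\nu}(\Xi_\mu)_{32}(K_\mu\otimes1\otimes1)(\Xi_\nu)_{31}.
\end{aligned}
\end{equation}
For $j\in\I$, put $\Xi^{(j)}=\sum_n\Xi_{n\alpha_j}$. By \cite[38.1--38.2]{Lu} (cf.\ \cite[8.30]{Ja}), there is a formal sum $\Xi'$ with
\begin{equation}\label{R3}
\Xi=\Xi'\,\Xi^{(j)}=\Xi^{(j)}\,(T_j\otimes T_j)(\Xi').
\end{equation}

For $y\in\Nq^-_{-\mu}$, let $\varphi_y$ be the functional on $\Nq^+_\mu$ with $(\id\otimes\varphi_y)(\Xi_\mu)=y$. Let $\Sigma(y)$ be the set of weights occurring in the second tensor factor of $\Delta(y)$. By \eqref{R2},
\begin{equation}\label{eq:Sigma}
-\nu\in\Sigma(y)\iff\varphi_y(\Nq^+_{\mu-\nu}\Nq^+_\nu)\neq0 .
\end{equation}

For $\Lambda\in\Z_{\geq0}^\I$, let $L(\Lambda)\cong\Nq^-/\sum_i\Nq^-F_i^{\Lambda_i+1}$ be the integrable highest weight module, graded by $\Lambda-Q^+$. Denote its highest weight vector by $m_0$ and the dual functional by $m_0^*$. The module is simple \cite[6.2.3]{Lu}. Hence the functionals $u\mapsto m_0^*(um)$, for $m\in L(\Lambda)$ of weight $\Lambda-\mu$, are exactly the functionals on $\Nq^+_\mu$ which vanish on $\sum_iE_i^{\Lambda_i+1}\Nq^+$. For a tensor $A=\sum x\otimes u$, a vector $m$ and a functional $f$, we write $\langle f,Am\rangle=\sum f(um)\,x$.

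\subsection{Coideal subalgebras}

Let $(X,\tau)$ be a Satake diagram, that is, an admissible pair in the sense of \cite[Definition 2.3]{Ko14}, with $X\neq\I$. Let $W_X$, $Q_X$, $\Uq_X$ and $\Nq_X^\pm$ be the objects attached to the finite type subdiagram $X$. Let $w_X$ be the longest element of $W_X$, and $T_X=T_{w_X}$. Then $\sigma=w_X\tau$ is an involutive isometry of $Q$. It equals $-1$ on $Q_X$ and commutes with $W_X$.

Fix $c_i\in\Bbbk^\times$ and $\mathsf s_i\in\Bbbk$ for $i\notin X$, subject to the usual conditions \cite{Ko14, BK}. That is, $c_i=c_{\tau(i)}$ if $(\alpha_i,\sigma\alpha_i)=0$; and $\mathsf s_i=0$ unless $\sigma\alpha_i=\alpha_i$ and $a_{ji}$ is even whenever $\sigma\alpha_j=\alpha_j$. Put $t_i=-c_iq^{(\alpha_i,\alpha_i+\sigma\alpha_i)/2}$ for $i\notin X$, and $t_j=1$ for $j\in X$. For $x$ of weight $\beta=\sum\beta_i\alpha_i$, set
\[
\chi(x)=\prod_it_i^{-\beta_i}\,x,\qquad G(x)=q^{-(\beta,\sigma\beta)/2}\,xK_{\sigma\beta}\mi .
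\]
These are algebra automorphisms, and so is
\begin{equation}\label{eq:theta}
\theta=T_X\circ G\circ\omega\circ\tau\circ\chi ,
\end{equation}
a variant of the quantum involution of \cite{Ko14}. It sends weight $\beta$ to $-\sigma\beta$, and $K_\mu$ to $K_{-\sigma\mu}$. It fixes $\Uq_X$ pointwise, since $T_X(E_{\tau(j)})=-F_jK_j$ and $T_X(F_{\tau(j)})=-K_j\mi E_j$ for $j\in X$. For $i\notin X$,
\[
\theta(F_i)=c_iT_X(E_{\tau(i)})K_i\mi,\qquad\theta\mi(F_i)=c_{\tau(i)}K_iT_X\mi(E_{\tau(i)}),
\]
and both lie in $\Nq^+\Uq^0$.

Let $\Uq^0_\theta$ be the span of the $K_\mu$ with $\sigma\mu=-\mu$. The algebra $\Ui\subset\Uq'$ is generated by $\Uq_X$, $\Uq_\theta^0$ and
\[
B_i=F_i+\theta(F_i)+\mathsf s_iK_i\mi\qquad(i\notin X).
\]
We put $B_j=F_j$ for $j\in X$. One has $\Delta(\Ui)\subset\Ui\otimes\Uq'$. The generators are homogeneous for the grading of $\Uq'$ by $\beta-\sigma\beta$, so $\Ui$ inherits this grading.

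We quote two theorems. The first is \cite[Proposition 6.2]{Ko14}: if monomials $F_J$ in the $F_i$ form a basis of $\Nq^-$, then the corresponding monomials $B_J$ form a basis of $\Ui$ as a right $\Uq_\theta^0\Nq_X^+$-module. The second is the existence of the quasi $K$-matrix \cite[Theorem 7.4]{AV22}, which extends \cite{BW, BK}, in the form given in \cite[\S3]{WZ} and \cite[\S5]{KY}. There is a formal sum $\Upsilon=\sum_{\sigma\nu=\nu}\Upsilon_\nu$, with $\Upsilon_\nu\in\Nq_\nu^+$ and $\Upsilon_0=1$, such that
\begin{equation}\label{eq:qK}
b\,\Upsilon=\Upsilon\,\theta\mi(b)\qquad(b\in\Ui).
\end{equation}

The \emph{degree} of a weight $\beta$ is $\sum_{i\notin X}\beta_i$. It is preserved by $\sigma$ and reversed by $\theta$. A $\sigma$-invariant weight is determined by its coordinates outside $X$. So $\Upsilon$ has finitely many terms in each degree, and its degree zero part is $1$. Identities such as \eqref{eq:qK} hold in the algebra of formal sums with degrees bounded below.

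\begin{lem}\label{lem:low}
Let $0\neq b\in\Ui$, and let $b_\low$ be its component of lowest degree. Then $b_\low\in\Nq^-\Uq_\theta^0\Nq_X^+$, and the component of $b$ of highest degree is $\theta(b_\low)$.
\end{lem}

\begin{proof}
Write $b=\sum B_Jx_J$ with $x_J\in\Uq_\theta^0\Nq_X^+$. The lowest and highest components of $B_Jx_J$ are $F_Jx_J$ and $\theta(F_Jx_J)$, and the nonzero $F_Jx_J$ are linearly independent.
\end{proof}

We call $-\deg b_\low\geq0$ the \emph{order} of $b$. If $b$ and $b'$ have the same lowest component, then $b-b'$ is zero or has smaller order.

\subsection{Quantum loop algebras}\label{ss:loop}

In affine type, write $\I=\I_0\cup\{0\}$ and $\delta=\sum a_i\alpha_i$, with the node $0$ chosen as in \cite{Da00}, so that $a_0=1$. The quantum loop algebra $\Uq=\Uq'/(K_\delta-1)$ is again $Q$-graded. We identify $\Nq^\pm$ with their images in $\Uq$. Since $\sigma\delta=\delta$, the space $\Nq^-\Uq_\theta^0\Nq_X^+$ also embeds in $\Uq$. Hence so does $\Ui$, and Lemma \ref{lem:low} holds in $\Uq$.

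Let $\mathfrak t=\R Q/\R\delta$, a Euclidean space, and denote the image of $\beta$ by $\bar\beta$. The group $W$ acts on $\mathfrak t$ through the finite Weyl group $W_0$. Weyl chambers are closed, and $\cC_0$ is the dominant one. We say that $\beta\geq0$ \emph{on} a subset of $\mathfrak t$ if $(\bar\beta,\cdot)\geq0$ there. For a chamber $\cC$, let $\Uq_+^\cC$ be the span of the weight spaces $\Uq_\beta$ with $\bar\beta\neq0$ and $\beta\geq0$ on $\cC$.

For $i\in\I_0$, let $\tilde d_i$ be the least $k>0$ such that $\alpha_i+k\delta$ is a root; it is $1$ in untwisted types. Let $\omega_i$ be the translation $\alpha_j\mapsto\alpha_j-\delta_{ij}\tilde d_i\delta$ ($j\in\I_0$). The extended affine Weyl group is $W_0\ltimes\bigoplus\Z\omega_i=\Omega\ltimes W$, with $\Omega$ a group of diagram automorphisms. The nodes in $\Omega\cdot0$ are called \emph{special}. Every diagram automorphism has the form $\pi\tau_0$ with $\pi\in\Omega$ and $\tau_0(0)=0$. Here $\tau_0=\id$ unless the type is untwisted and $\I_0$ is simply laced.

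The Drinfeld generators are $x^\pm_{i,k}$ and $h_{i,k}$, for $i\in\I_0$ and $\tilde d_i\mid k$ (with $k\neq0$ for $h_{i,k}$). For suitable signs $o(i)$, opposite at adjacent nodes,
\[
x^+_{i,\tilde d_ir}=o(i)^r\,T_{\omega_i}^{-r}(E_i),\qquad x^-_{i,\tilde d_ir}=o(i)^r\,T_{\omega_i}^{r}(F_i),\qquad
[x^+_{i,k},x^-_{i,l}]=\frac{\phi^+_{i,k+l}-\phi^-_{i,k+l}}{q_i-q_i\mi},
\]
where $\bphi_i^\pm(z)=\sum_k\phi^\pm_{i,k}z^k=K_i^{\pm1}\exp\bigl(\pm(q_i-q_i\mi)\sum_{k>0}h_{i,\pm k}z^{\pm k}\bigr)$. Let $\mathfrak h_k$ be the span of the $h_{i,k}$. We use the following facts, valid in all affine types \cite{Be, Da98, Da00, Da15, CP95, CP98}.

\begin{enumerate}
\item[(D1)] For $k>0$, $\mathfrak h_{\pm k}\subset\Nq^\pm_{\pm k\delta}$. The $h_{i,k}$ freely generate a commutative algebra $\cH\subset\Uq$ over $\Uq^0$, and the $x^-_{j,l}$ are linearly independent over $\cH$. The automorphism $T_{\omega_i}$ fixes $\cH$ pointwise, and fixes $x^\pm_{j,l}$ for $j\neq i$.
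\item[(D2)] One has $[h_{i,k},x^\pm_{j,l}]=\pm b_{ijk}\,x^\pm_{j,k+l}$ if $\tilde d_j\mid k$, and the commutator vanishes otherwise. The square matrix $(b_{ijk})_{i,j}$ is invertible. In untwisted types, $b_{ijk}=[ka_{ij}]_{q_i}/k$.
\item[(D3)] $\Xi=\Xi^<\exp\bigl(\sum_{k>0}Z_k\bigr)\,\Xi^>$, where $Z_k\in\mathfrak h_{-k}\otimes\mathfrak h_k$ is nondegenerate. The weights $\beta$ in the second tensor factor of $\Xi^>-1$ (resp.\ $\Xi^<-1$) satisfy $\bar\beta\neq0$ and $\beta\geq0$ (resp.\ $\beta\leq0$) on $\cC_0$.
\item[(D4)] A simple finite-dimensional $\Uq$-module is determined by the action of $\cH$ on the line killed by all the $x^+_{j,l}$. For the $i$-th fundamental module $V_i$, this line is a whole weight space. Its weight $\varpi_i$ spans the $i$-th ray of $\cC_0$, and all weights of $V_i$ are $\leq\varpi_i$. On this line, $h_{j,k}$ acts by a nonzero scalar if $j=i$, and by $0$ otherwise.
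\end{enumerate}

By (D2), $\mathfrak h_k$ has a unique basis $\{p_{i,k}\}$, indexed by the $i$ with $\tilde d_i\mid k$, such that
\begin{equation}\label{eq:p}
[p_{i,k},x^\pm_{j,l}]=\pm\delta_{ij}\,\frac{q_i^k-q_i^{-k}}{k}\,x^\pm_{j,k+l}.
\end{equation}
From now on, the divisibility condition on $k$ is left implicit. Since $\omega(x^\pm_{j,l})=-q_j^{\pm1}x^\mp_{j,-l}$, we have $\omega(h_{i,k})=-h_{i,-k}$ and $\omega(p_{i,k})=-p_{i,-k}$.

\section{Factorization in Kac--Moody type}\label{sec:KM}

\subsection{Stable elements}

In this section the Cartan matrix is arbitrary. Fix an additive map $\lambda\colon Q\to\R$ with $\lambda\circ\sigma=\lambda$. It vanishes on $Q_X$. Let $\Uq'_{\lambda\geq0}$ be the sum of the weight spaces with $\lambda(\beta)\geq0$, and similarly for other conditions. Put $\Ui_{\lambda\geq0}=\Ui\cap\Uq'_{\lambda\geq0}$. The projection along $\Uq'_{\lambda>0}$ is an algebra homomorphism
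\[
\hc\colon\Ui_{\lambda\geq0}\to\Uq'_{\lambda=0}.
\]
Since $\theta$ changes the sign of $\lambda$, Lemma \ref{lem:low} gives
\begin{equation}\label{eq:lowzero}
b_\low,\ \theta(b_\low)\in\Uq'_{\lambda=0}\qquad\text{for }0\neq b\in\Ui_{\lambda\geq0}.
\end{equation}

\begin{defi}
Let $y\in\Nq^-_{-\mu}$ with $\lambda(\mu)=0$. We call $y$ \emph{semistable} if $\lambda\geq0$ on $\Sigma(y)$, and \emph{stable} if $\mu\neq0$ and $\lambda>0$ on $\Sigma(y)\setminus\{0,-\mu\}$.
\end{defi}

By recursion on the degree, there is a unique factorization $\Upsilon=\Upsilon_+\Upsilon_-$ in which $\Upsilon_+-1$ and $\Upsilon_--1$ are formal sums of terms of positive degree, lying in $\Nq^+_{\lambda>0}$ and $\Nq^+_{\lambda\leq0}$ respectively.

\begin{thm}\label{thm:hc}\leavevmode
\begin{enumerate}
\item[(a)] Every $b\in\Ui_{\lambda\geq0}$ satisfies $b=\Upsilon_+\hc(b)\Upsilon_+\mi$. In particular, $\hc$ is injective.
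\item[(b)] Let $y\in\Nq^-_{-\mu}$ be stable, with $\mu\notin Q_X$. Then there are $B_y\in\Ui_{\lambda\geq0}$ and $\mathsf s_y\in\Bbbk$ such that
\[
\hc(B_y)=y+\theta(y)+\mathsf s_yK_\mu\mi .
\]
Every weight $\beta$ of $B_y$ lies in $\Sigma(y)+\sigma(\mu+\Sigma(y))$, and $\beta+\mu$ is $\sigma$-invariant.
\item[(c)] The algebra $\Ui_{\lambda\geq0}$ is generated by $\Uq_X$, $\Uq_\theta^0$ and the elements $B_y$.
\end{enumerate}
In affine type, the same statements hold with $\Uq$ in place of $\Uq'$.
\end{thm}

For $\lambda=0$, the stable elements are the multiples of the $F_i$, and one recovers the generators $B_i$.

\subsection{The tensor $K$-matrix}

Let $L=L(\Lambda)$. Put $\cK=\cK_3\cK_2\cK_1$, where
\[
\cK_1=\Xi,\qquad\cK_2=\kappa(1\otimes\Upsilon\mi),\qquad\cK_3=\kappa\bigl((\id\otimes\theta\mi)(\Xi_{21})\bigr).
\]
Each factor is a sum over $\nu\in Q^+$. The terms indexed by $\nu$ have weights $(-\nu,\nu)$, $(0,\nu)$ and $(\nu,\sigma\nu)$ respectively. So none of them lowers the degree in the second tensor factor. The weights of $L$ of a given degree form a $W_X$-stable subset of $\Lambda-Q^+$, hence a finite set. Therefore each $\cK_a$ acts on $\Uq'\otimes L$ by left multiplication. This action commutes with right multiplication on $\Uq'$.

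The following is a form of the support property of the tensor $K$-matrix \cite{Ko20, AV24}. We give a direct proof in our normalization.

\begin{pro}\label{pro:support}
$\cK(\Ui\otimes L)\subset\Ui\otimes L$.
\end{pro}

\begin{proof}
Let $b\in\Ui$. Since $\Delta^\op(b)\in\Uq'\otimes\Ui$, the relations \eqref{R1} and \eqref{eq:qK} give
\[
\cK\,\Delta(b)=\Delta'(b)\,\cK,\qquad\text{where }\Delta'=\kappa\circ(\id\otimes\theta\mi)\circ\kappa\circ\Delta .
\]
For $x,y$ of weights $\mu,\nu$, the map $\kappa(\id\otimes\theta\mi)\kappa$ sends $x\otimes y$ to $xK_{\sigma\nu-\nu}\otimes K_{\sigma\mu-\mu}\theta\mi(y)$. The algebra $\Ui$ contains $K_{\sigma\nu-\nu}$ and is graded by $\mu-\sigma\mu$. Hence $\Delta'(b)\in\Ui\otimes\Uq'$.

It suffices to show that $\cK(1\otimes m)\in\Ui\otimes L$ for homogeneous $m$. We use induction on the height of $\Lambda-\wt m$. We have $\cK(1\otimes m_0)=\cK_3(1\otimes m_0)$. Only the terms with $\nu\in Q_X$ contribute, and they lie in $\Uq_X\otimes\Uq_X$.

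Next, $\Delta(B_i)-1\otimes F_i\in\Ui\otimes\Nq^+\Uq^0$ for every $i\in\I$. So
\[
1\otimes F_im=\Delta(B_i)(1\otimes m)+\textstyle\sum b'\otimes m',
\]
with $b'\in\Ui$ and $\wt m'\geq\wt m$. Applying $\cK$ gives $\Delta'(B_i)\cK(1\otimes m)+\sum\cK(1\otimes m')b'$, which lies in $\Ui\otimes L$ by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hc}}

We need one more lemma. The argument follows Sevenhant and Van den Bergh \cite{SV}.

\begin{lem}\label{lem:gen}
The span $S$ of the semistable elements is an algebra generated by the stable elements.
\end{lem}

\begin{proof}
It is a graded subalgebra because $\Delta$ is multiplicative. It is defined over $\mathbb Q(q)$, and we work over this field. For $y\in\Nq^-$, write $\Delta(y)=\sum y'\otimes y''K_{\wt y'}$ with $y',y''\in\Nq^-$. Lusztig's bilinear form on $\Nq^-$ satisfies $(y,uv)=\sum(y'',u)(y',v)$. It is anisotropic, since $\Nq^-$ has an almost orthonormal basis \cite[14.2.3]{Lu}. So it is nondegenerate on every graded subspace.

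Let $D\subset S_{-\mu}$ be the span of the products $S_{-\mu'}S_{-\mu''}$ with $\mu',\mu''\neq0$. Then $S_{-\mu}=D\oplus D^\perp$, and it suffices to show that each $y\in D^\perp$ is stable. Consider a weight component of $\sum y'\otimes y''$ in which both weights are nonzero and killed by $\lambda$. By coassociativity and the semistability of $y$, it lies in $S\otimes S$. It is orthogonal to $S\otimes S$ because $y\in D^\perp$. Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hc}]
(a) By \eqref{eq:qK}, $\Upsilon_+\mi b\,\Upsilon_+=\Upsilon_-\theta\mi(b)\Upsilon_-\mi$. The left side is $\hc(b)$ plus terms with $\lambda>0$. All terms on the right side have $\lambda\leq0$. So both sides equal $\hc(b)$.

(b) We may assume $y\neq0$. Choose $\Lambda$ and $m\in L(\Lambda)$ of weight $\Lambda-\mu$ with $\varphi_y(u)=m_0^*(um)$ for $u\in\Nq_\mu^+$. By \S\ref{ss:KM}, this is possible when all $\Lambda_i$ are large. Since $L(\Lambda)$ is simple, \eqref{eq:Sigma} becomes
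\begin{equation}\label{eq:Sigma2}
-\nu\in\Sigma(y)\iff\Nq_\nu^+m\neq0 .
\end{equation}
Put $B_y=\langle m_0^*,\cK m\rangle$. It lies in $\Ui$ by Proposition \ref{pro:support}.

Expand $B_y$ according to the indices $\nu_1,\nu_2,\nu_3$ of the terms of $\cK_1,\cK_2,\cK_3$. A nonzero summand has $\nu_1+\nu_2+\sigma\nu_3=\mu$ and $\sigma\nu_2=\nu_2$. Its weight is $\beta=\nu_3-\nu_1$, and $\beta+\mu=\nu_2+\nu_3+\sigma\nu_3$ is $\sigma$-invariant. By \eqref{eq:Sigma2},
\[
-\nu_1\in\Sigma(y),\qquad\sigma\nu_3-\mu=-\nu_1-\nu_2\in\Sigma(y).
\]
This proves the assertion about weights. It also shows that $\lambda(\beta)\geq0$, with equality only if $\nu_1$ and $\nu_1+\nu_2$ lie in $\{0,\mu\}$.

So only three triples contribute to $\hc(B_y)$. The triple $(\mu,0,0)$ gives $y$. The triple $(0,\mu,0)$ gives $\mathsf s_yK_\mu\mi$, with $\mathsf s_y=\varphi_y((\Upsilon\mi)_\mu)$. The triple $(0,0,\sigma\mu)$ gives an element of degree $\deg\mu>0$. By \eqref{eq:lowzero}, $(B_y)_\low=y$. By Lemma \ref{lem:low}, the third contribution is therefore $\theta(y)$.

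(c) Let $0\neq b\in\Ui_{\lambda\geq0}$. In the part of $\Delta(b)$ whose second factor has $\lambda<0$, the first factor lies in $\Ui\cap\Uq'_{\lambda>0}$, which is zero by (a). Hence $\Delta(b)$, and so $\Delta(b_\low)$, lies in $\Uq'\otimes\Uq'_{\lambda\geq0}$.

By Lemma \ref{lem:low} and \eqref{eq:lowzero}, $b_\low=\sum_ay_ax_a$ with $y_a\in\Nq^-_{\lambda=0}$ and linearly independent $x_a\in\Uq_\theta^0\Nq_X^+$. Let $D_a$ be the part of $\Delta(y_a)$ whose second factor has $\lambda<0$. Both factors of $\Delta(x_a)$ have $\lambda=0$, so $\sum_aD_a\Delta(x_a)=0$. Each $D_a$ is a linear combination of tensors $f\otimes f'K_{\wt f}$, with $f,f'$ in a homogeneous basis of $\Nq^-$. These tensors are linearly independent over $\Uq^0\Nq^+\otimes\Uq^0\Nq^+$, and the $\Delta(x_a)$ are linearly independent elements of that algebra. So $D_a=0$, that is, $y_a\in S$.

By Lemma \ref{lem:gen}, each $y_a$ is a polynomial in stable elements. Replace each stable $y\notin\Nq_X^-$ by $B_y$. This gives an element of the algebra generated by $\Uq_X$, $\Uq_\theta^0$ and the $B_y$, with lowest component $b_\low$. We conclude by induction on the order of $b$.

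In affine type, (b) passes to the quotient $\Uq$, and the proofs of (a) and (c) apply there without change.
\end{proof}

\section{Cartan currents and the braid group action}\label{sec:braid}

From now on the Cartan matrix is affine.

\subsection{Currents attached to chamber weights}

Let $\Gamma=\bigcup_iW_0\varpi_i$. This set is stable under $W$ and $\tau$, and has one element on each extremal ray of each chamber. For $\gamma=w\varpi_i$ with $w\in W_0$, put
\[
p_{\gamma,k}=T_w(p_{i,k}),\qquad\bY_\gamma^\pm(z)=\exp\Bigl(\pm\sum_{k>0}p_{\gamma,\pm k}z^{\pm k}\Bigr).
\]

\begin{pro}\label{pro:chamber}
Let $\gamma\in\Gamma$ and $k\neq0$.
\begin{enumerate}
\item[(a)] The element $p_{\gamma,k}$ does not depend on the choice of $w$. It lies in $\Nq^+$ if $k>0$, and in $\Nq^-$ if $k<0$.
\item[(b)] If $j\in\I$ and $(\bar\alpha_j,\gamma)\geq0$, then $T_j(p_{\gamma,k})=p_{s_j\gamma,k}$, already in $\Uq'$.
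\item[(c)] $\tau(p_{\gamma,k})=\epsilon^kp_{\tau\gamma,k}$, with $\epsilon$ as in \eqref{eq:C}.
\item[(d)] For every chamber $\cC$ containing $\gamma$, we have $\Delta(p_{\gamma,k})\equiv p_{\gamma,k}\otimes1+1\otimes p_{\gamma,k}$ modulo $\Uq\otimes\Uq_+^\cC$.
\end{enumerate}
\end{pro}

\begin{proof}
The statements for $k>0$ follow from those for $k<0$ by applying $\omega$. For (d), note that $\omega$ both exchanges the tensor factors and negates their weights. To treat negative indices, we realize the currents as matrix coefficients, in the spirit of \cite{FR}. For $\gamma\in W_0\varpi_i$, let $v_\gamma$ span the $\gamma$-weight space of $V_i$, and let $v_\gamma^*$ be the dual functional. Put
\[
\ell_\gamma=\langle v_\gamma^*,\Xi\,v_\gamma\rangle\in1+\prod_{k>0}\Nq^-_{-k\delta}.
\]

\emph{The dominant weight.} Let $v=v_{\varpi_i}$. By (D3), $\log\ell_{\varpi_i}=\sum_k\langle v^*,Z_kv\rangle$. By (D4), the $k$-th term is a nonzero element of $\mathfrak h_{-k}$ if $\tilde d_i\mid k$, and zero otherwise. For $j\in\I_0\setminus\{i\}$, we have $E_jv=0$, $v^*E_j=0$ and $K_jv=v$. By \eqref{R1},
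\[
\Xi\,(E_j\otimes1+K_j\otimes E_j)=(E_j\otimes1+K_j\mi\otimes E_j)\,\Xi ,
\]
so $\ell_{\varpi_i}$ commutes with $E_j$. By \eqref{eq:p}, it follows that
\begin{equation}\label{eq:log}
\log\ell_{\varpi_i}=\sum_{k>0}n_{i,k}\,p_{i,-k}\qquad\text{with all }n_{i,k}\neq0 .
\end{equation}

\emph{Parts (a) and (b).} Suppose $(\bar\alpha_j,\gamma)\geq0$. Then $\gamma+\bar\alpha_j$ and $s_j\gamma-\bar\alpha_j$ are longer than $\varpi_i$, so they are not weights of $V_i$. Hence $E_jv_\gamma=0$ and $v^*_{s_j\gamma}E_j=0$. By \eqref{R3},
\[
\ell_\gamma=\langle v_\gamma^*,\Xi'v_\gamma\rangle,\qquad\ell_{s_j\gamma}=\langle v_{s_j\gamma}^*,(T_j\otimes T_j)(\Xi')\,v_{s_j\gamma}\rangle .
\]
The operator implementing $T_j$ on $V_i$ maps the weight space $\gamma$ to the weight space $s_j\gamma$. Therefore $\ell_{s_j\gamma}=T_j(\ell_\gamma)$. Applying this along a reduced word gives $\ell_{w\varpi_i}=T_w(\ell_{\varpi_i})$ for all $w\in W_0$. Now take logarithms and use \eqref{eq:log}.

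\emph{Part (c).} Write $\tau=\pi\tau_0$ as in \S\ref{ss:loop}. Twisting by $T_j$ does not change the isomorphism class of $V_i$. Neither does twisting by $T_{\omega_j}$, by (D1) and (D4). The automorphism $\pi$ lies in the group generated by these. So it is implemented by an operator on $V_i$, which maps the weight space $\gamma$ to the weight space $\pi\gamma$. Since $(\pi\otimes\pi)(\Xi)=\Xi$, we get $\pi(\ell_\gamma)=\ell_{\pi\gamma}$, and thus $\pi(p_{\gamma,k})=p_{\pi\gamma,k}$.

The automorphism $\tau_0$ sends $x^\pm_{j,l}$ to $(o(j)o(\tau_0j))^l\,x^\pm_{\tau_0j,l}$, and the sign $o(j)o(\tau_0j)$ is independent of $j$. Hence $\tau_0(p_{\gamma,k})=(o(j)o(\tau_0j))^kp_{\tau_0\gamma,k}$. The sign is $-1$ exactly when the type is $\mathsf A_{2n}^{(1)}$ and $\tau_0\neq\id$. In that type $\Omega$ has odd order, so $\tau_0\neq\id$ if and only if $\tau\neq\id$.

\emph{Part (d).} Let $\{v_a\}$ be a basis of $V_i$ consisting of vectors of weights $\xi_a$. By \eqref{R2},
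\[
\Delta(\ell_\gamma)=\sum_a\langle v_\gamma^*,\Xi\,v_a\rangle\otimes K\mi_{\gamma-\xi_a}\langle v_a^*,\Xi\,v_\gamma\rangle .
\]
The term with $\xi_a=\gamma$ is $\ell_\gamma\otimes\ell_\gamma$. In the other terms, the weights $\beta$ of the second factor satisfy $\bar\beta=\gamma-\xi_a$. This vector is nonzero, and is $\geq0$ on $\cC$ by (D4). Taking logarithms proves (d).
\end{proof}

\subsection{Intersections of Cartan subalgebras}

For a face $\cF$ of a chamber, let $\cH_\cF^\pm\subset\Nq^\pm$ be the algebra generated by the $p_{\gamma,\pm k}$ with $\gamma\in\Gamma\cap\cF$ and $k>0$. For $\cC=w\cC_0$, we have $\cH_\cC:=T_w(\cH)=\cH_\cC^-\Uq^0\cH_\cC^+$.

\begin{lem}\label{lem:cent}
Let $j\in\I_0$.
\begin{enumerate}
\item[(a)] Let $h\in\Nq^+_{k\delta}\subset\Uq'$. If $T_j(h)$ and $T_j\mi(h)$ lie in $\Nq^+$, then $[h,F_j]=0$ and $T_j(h)=h$.
\item[(b)] An element of $\cH$ commuting with $F_j$ involves no $p_{j,k}$, and no $K_\mu$ with $(\mu,\alpha_j)\neq0$.
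\end{enumerate}
\end{lem}

\begin{proof}
(a) By \cite[38.1.6]{Lu}, both skew derivations at $j$ kill $h$. So $[h,F_j]=0$ by \cite[3.1.6]{Lu}. Also $[h,K_j]=0$. On an integrable module, an operator commuting with $F_j$ and $K_j$ commutes with $E_j$, by the representation theory of $U_q(\mathfrak{sl}_2)$. Hence $T_j(h)-h$ acts by zero on all integrable modules, and vanishes by \cite[3.5.4]{Lu}.

(b) Write $h=\sum_\mu f_\mu K_\mu$, with polynomials $f_\mu$ in the $p_{i,k}$. Let $f^t$ be the result of substituting $p_{j,k}-\frac{q_j^k-q_j^{-k}}{k}t^k$ for each $p_{j,k}$ in $f$. By \eqref{eq:p}, $hF_j=\sum_lx^-_{j,l}\,g_l$, where
\[
\sum_lg_lt^l=\sum_\mu q^{-(\mu,\alpha_j)}f_\mu^tK_\mu .
\]
If $[h,F_j]=0$, then (D1) gives $f_\mu^t=q^{(\mu,\alpha_j)}f_\mu$ for all $t\in\Bbbk^\times$. Comparing top degree terms, $(\mu,\alpha_j)=0$ whenever $f_\mu\neq0$. So $f_\mu$ is invariant under all these translations. The translation vectors span any finite set of the coordinates $p_{j,k}$, so $f_\mu$ does not depend on them.
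\end{proof}

\begin{pro}\label{pro:inter}
For any two chambers, $\cH^+_\cC\cap\cH^+_{\cC'}=\cH^+_{\cC\cap\cC'}$.
\end{pro}

\begin{proof}
Let $h$ be a homogeneous element of the left side. By Proposition \ref{pro:chamber}(b), $T_j\cH_\cF^+=\cH^+_{s_j\cF}$ whenever $\alpha_j\geq0$ on $\cF$. Together with Lemma \ref{lem:cent}(a), this shows:
\begin{equation}\label{eq:sep}
\text{if $\alpha_j$ has opposite signs on $\cC$ and $\cC'$, then $[h,F_j]=0$ and $T_j(h)=h$.}
\end{equation}
Write $\cC=w\cC_0$ and $\cC'=w'\cC_0$. We use lexicographic induction on the lengths of $w$ and $w'$. The case $w=w'=1$ is trivial.

If $w\neq1$, choose $j\in\I_0$ with $\alpha_j\leq0$ on $\cC$. Then $T_j\mi(h)\in\cH^+_{s_j\cC}$. Also $T_j\mi(h)\in\cH^+_{s_j\cC'}$: this is clear if $\alpha_j\leq0$ on $\cC'$, and otherwise $T_j\mi(h)=T_j(h)$ by \eqref{eq:sep}. By induction, $T_j\mi(h)\in\cH^+_{s_j(\cC\cap\cC')}$. Since $\alpha_j\geq0$ on this face, $h\in\cH^+_{\cC\cap\cC'}$.

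If $w=1\neq w'$, choose $j\in\I_0$ with $\alpha_j\leq0$ on $\cC'$. By \eqref{eq:sep}, $h=T_j\mi(h)\in\cH^+_{s_j\cC'}$. By induction, $h$ is a polynomial in the $p_{i,k}$ with $\varpi_i\in s_j\cC'$. By \eqref{eq:sep} and Lemma \ref{lem:cent}(b), only indices $i\neq j$ occur. For these, $\varpi_i=s_j\varpi_i\in\cC'$.
\end{proof}

\section{Factorization formula}\label{sec:fact}

Fix a chamber $\cC$. Write $\Uq_+=\Uq_+^\cC$, and let $\Uq_+^\sigma$ be the sum of its weight spaces with $\sigma\beta=\beta$. Put $\Gamma_\cC=\Gamma\cap\cC\cap\sigma\cC$.

Let $\gamma\in\Gamma_\cC$ and $j\in X$. The numbers $(\bar\alpha_j,\gamma)$ and $(\bar\alpha_j,\sigma\gamma)$ are negatives of each other. Since $\gamma,\sigma\gamma\in\cC$, they cannot have strictly opposite signs. Hence
\begin{equation}\label{eq:perp}
(\bar\alpha_j,\gamma)=0\quad\text{and}\quad\tau\gamma=\sigma\gamma\in\Gamma_\cC\qquad(\gamma\in\Gamma_\cC,\ j\in X).
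\end{equation}

Choose an interior point $\xi$ of $\cC$, and put $\lambda(\beta)=(\xi+\sigma\xi,\bar\beta)$. We use $\hc$ and $\Upsilon_+$ for this $\lambda$. Let $\cM$ be the monoid of all $\beta\in Q$ which are $\geq0$ on $\cC\cup\sigma\cC$. It is $\sigma$-stable and contains $\Z\delta$, and $\lambda>0$ on $\cM\setminus\Z\delta$. The weights of $\Uq_+^\sigma$ are the $\sigma$-invariant elements of $\cM\setminus\Z\delta$, so $\Uq_+^\sigma\subset\Uq_{\lambda>0}$.

\subsection{Existence and uniqueness}

\begin{thm}\label{thm:main}
For $\gamma\in\Gamma_\cC$ and $k>0$, there is a unique $P_{\gamma,k}\in\Ui$ such that
\[
P_{\gamma,k}\equiv C^kp_{\tau\gamma,k}-p_{\gamma,-k}\quad\mod\Uq_+^\sigma .
\]
These elements commute and are algebraically independent. The series $\bTh_\gamma(z)=\exp\bigl(\sum_{k>0}P_{\gamma,k}z^k\bigr)$ satisfies
\[
\bTh_\gamma(z)=\Upsilon_+\,\bY_\gamma^-(z\mi)\bY^+_{\tau\gamma}(Cz)\,\Upsilon_+\mi\equiv\bY_\gamma^-(z\mi)\bY^+_{\tau\gamma}(Cz)\quad\mod\Uq_+^\sigma[[z]],
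\]
and is the only series in $\Ui[[z]]$ satisfying this congruence.
\end{thm}

\begin{proof}
Let $y=p_{\gamma,-k}$ and $\mu=k\delta$. Proposition \ref{pro:chamber}(d), applied to $\cC$ and to $\sigma\cC$, gives $\Sigma(y)\setminus\{0,-\mu\}\subset\cM\setminus\Z\delta$. So $y$ is stable. By Theorem \ref{thm:hc}(b), the weights of $B_y$ are $\sigma$-invariant elements of $\cM$. Since $K_\delta=1$ in $\Uq$, we get
\[
B_y\equiv y+\theta(y)+\mathsf s_y\quad\mod\Uq_+^\sigma .
\]

We compute $\theta(y)$. On the weight space $\Uq_{k\delta}$ the automorphism $G$ is the identity. So \eqref{eq:theta} gives
\begin{equation}\label{eq:thetadelta}
\theta=(\epsilon C)^k\,T_X\,\omega\,\tau\qquad\text{on }\Uq_{-k\delta}.
\end{equation}
By \eqref{eq:perp} and Proposition \ref{pro:chamber}(b), $T_X$ fixes $p_{\tau\gamma,k}$. Using Proposition \ref{pro:chamber}(c), we obtain
\begin{equation}\label{eq:thetap}
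\theta(p_{\gamma,-k})=-C^kp_{\tau\gamma,k}.
\end{equation}
So $P_{\gamma,k}=\mathsf s_y-B_y$ has the required property.

The remaining claims follow from Theorem \ref{thm:hc}(a). Indeed, $\Ui\cap\Uq_+^\sigma=0$, and the elements $\hc(P_{\gamma,k})$ are algebraically independent in the commutative algebra $\cH_\cC$.
\end{proof}

\subsection{The converse}

\begin{thm}\label{thm:converse}
The algebra $\Ui\cap(\cH_\cC+\Uq_+^\sigma)$ is generated by $\Uq_\theta^0$ and the $P_{\gamma,k}$. An element of $\cH_\cC$ lies in $\Ui+\Uq_+$ if and only if it lies in the algebra generated by $\Uq^0_\theta$ and the elements $C^kp_{\tau\gamma,k}-p_{\gamma,-k}$, for $\gamma\in\Gamma_\cC$ and $k>0$.
\end{thm}

\begin{proof}
If $b\in\Ui$ is congruent to $h\in\cH_\cC$ modulo $\Uq_+$, then the sum of its components of $\sigma$-invariant weight lies in $\Ui$ and is congruent to $h$ modulo $\Uq_+^\sigma$. So it suffices to prove the first statement.

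Let $0\neq b\in\Ui\cap(\cH_\cC+\Uq_+^\sigma)$. By \eqref{eq:lowzero}, both $b_\low$ and $\theta(b_\low)$ lie in $\cH_\cC$. We have $\cH_\cC^+\cap\Nq_X^+=\Bbbk$. So Lemma \ref{lem:low} and the triangular decomposition give
\[
b_\low=\sum_{\sigma\mu=-\mu}y_\mu K_\mu ,
\]
where the $y_\mu\in\cH_\cC^-$ have a common weight $-k\delta$. We claim that $y_\mu\in\cH^-_\cF$, where $\cF=\cC\cap\sigma\cC$.

Call a chamber $\cC'$ \emph{$X$-dominant} if $\alpha_j\geq0$ on $\cC'$ for all $j\in X$. For such a chamber, Proposition \ref{pro:chamber}(b) gives $T_u\cH^\pm_{\cC'}=\cH^\pm_{u\cC'}$ for all $u\in W_X$. Write $\cC=u\cC_1$, with $u\in W_X$ and $\cC_1$ an $X$-dominant chamber. The element $u$ commutes with $\sigma$, and fixes $\cF$ pointwise by \eqref{eq:perp}. So $\cC_1\cap\sigma\cC_1=\cF$, and $T_u$ fixes $\cH_\cF^\pm$ pointwise.

Put $y'_\mu=T_u\mi(y_\mu)\in\cH^-_{\cC_1}$. The chamber $\tau\cC_1$ is also $X$-dominant. So \eqref{eq:thetadelta} and Proposition \ref{pro:chamber}(c) give
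\[
\theta(y'_\mu)\in T_X\cH^+_{\tau\cC_1}=\cH^+_{\sigma\cC_1}\subset\Nq^+ .
\]
On the other hand, $T_X\omega\tau$ commutes with $T_u$, so
\[
\sum_\mu\theta(y'_\mu)K_{u\mi\mu}=T_u\mi\theta(b_\low)\in\cH_{\cC_1}.
\]
By the triangular decomposition, each $\theta(y'_\mu)$ lies in $\cH^+_{\cC_1}$. Proposition \ref{pro:inter} now gives $\theta(y'_\mu)\in\cH_\cF^+$. By \eqref{eq:thetap}, $\theta$ maps $\cH_\cF^-$ onto $\cH_\cF^+$. Hence $y_\mu=y'_\mu\in\cH^-_\cF$, as claimed.

Thus $y_\mu$ is a polynomial in the $p_{\gamma,-k}$ with $\gamma\in\Gamma_\cC$. Substituting $-P_{\gamma,k}$ for $p_{\gamma,-k}$ in $\sum y_\mu K_\mu$ gives an element with the same lowest component as $b$. We conclude by induction on the order.
\end{proof}

\subsection{The number of series}

\begin{pro}\label{pro:count}
Let $r$ be the number of $\tau$-orbits in $\I\setminus X$.
\begin{enumerate}
\item[(a)] If $0\notin X$ and $\tau(0)=0$, then $\Gamma_{\cC_0}=\{\varpi_i\mid i\in\I_0\setminus X\}$.
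\item[(b)] The maximum, over all $\cC$, of the number of $\tau$-orbits in $\Gamma_\cC$ is $r-1$.
\item[(c)] There is a chamber with $|\Gamma_\cC|=|\I_0|$ if and only if $X=\varnothing$ and $\tau$ fixes a special node.
\end{enumerate}
\end{pro}

\begin{proof}
(a) If $i\notin X$, then $\sigma\varpi_i=\varpi_{\tau(i)}$. If $i\in X$, then $\varpi_i\notin\Gamma_{\cC_0}$ by \eqref{eq:perp}.

(b) The set $\cC\cap\sigma\cC$ is the simplicial cone spanned by $\Gamma_\cC$. So the number of orbits is $\dim(\cC\cap\mathfrak t^\sigma)$. Finitely many chambers cover $\mathfrak t^\sigma$, so the maximum is $\dim\mathfrak t^\sigma=r-1$.

(c) The condition says that $\sigma$ preserves a chamber. If $X=\varnothing$ and $\tau$ fixes a special node $i_0$, then $\tau$ permutes the base $\{\bar\alpha_i\}_{i\neq i_0}$, so the condition holds.

Conversely, suppose $\sigma$ preserves $w\cC_0$. Then $X=\varnothing$ by \eqref{eq:perp}, and $\tau$ permutes the basis $\{w\omega_i\}$ of the translation lattice. Let $x_0$ be the vertex of the fundamental alcove corresponding to the node $0$. The lattice vector $\tau x_0-x_0$ is negated by $\tau$. As $\tau$ permutes a basis, this vector equals $\nu-\tau\nu$ for some lattice vector $\nu$. Then $\tau$ fixes $x_0+\nu$, and hence preserves its $W$-orbit. This orbit meets the closed fundamental alcove in a single point, which is a special vertex. That vertex is fixed by $\tau$.
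\end{proof}

\subsection{Comparison with the Lu--Wang currents}

In this subsection the type is untwisted, $X=\varnothing$, $\tau(0)=0$, $\mathsf s_i=0$, $c_i=c_{\tau(i)}$ and $\cC=\cC_0$. The loop presentations of \cite{LW, Zh22, LWZ1, LWZ2, LPWZ} provide elements $A_{j,r}$ and $H_{i,k}$ of $\Ui$ and a scalar $\mathfrak C$. As in \cite{LP26}, define $\grave H_{i,k}$ by
\[
\gTh_i(z)=\exp\Bigl((q_i-q_i\mi)\sum_{k>0}\grave H_{i,k}z^k\Bigr)=\frac{1-q_i^{-a_{i,\tau(i)}}\mathfrak Cz^2}{1-\mathfrak Cz^2}\exp\Bigl((q_i-q_i\mi)\sum_{k>0}H_{i,k}z^k\Bigr).
\]
In the types treated in \cite{Pr, LP25, LP26}, the next statement follows from \eqref{eq:LP} and the injectivity of $\hc$. We prove it without using \eqref{eq:LP}.

\begin{pro}\label{pro:LW}
If $h_{i,-k}=\sum_je_jp_{j,-k}$ with $e_j\in\Bbbk$, then $\grave H_{i,k}=\sum_je_jP_{\varpi_j,k}$. In particular, \eqref{eq:LP} holds, and
\[
\gTh_i(z)=\Upsilon_+\,K_iK_{\tau(i)}\mi\bphi_i^-(z\mi)\bphi^+_{\tau(i)}(Cz)\,\Upsilon_+\mi .
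\]
\end{pro}

\begin{proof}
The statement is homogeneous under the rescalings $F_i\mapsto u_iF_i$, $E_i\mapsto u_i\mi E_i$ with $u_i=u_{\tau(i)}$. So we may assume that all $t_i=1$. The relative braid group then acts on $\Ui$. By \cite[Theorem A]{Zh23} and \cite[\S9.4]{WZ}, its generators satisfy
\begin{equation}\label{eq:WZ}
\bT_i\mi(b)\,\Upsilon^{(i)}=\Upsilon^{(i)}\,T_{r_i}\mi(b).
\end{equation}
Here $r_i$ is the longest element, and $\Upsilon^{(i)}$ the quasi $K$-matrix, of the subdiagram $\{i,\tau(i)\}$. In particular, the action preserves the counit.

Let $\bom_j$ be the sum of the $\omega_l$ over the $\tau$-orbit of $j$. We use the following facts about the loop presentations. One has $A_{j,r}=o(j)^r\bT_{\bom_j}^{-r}(B_j)$. Each $\bT_{\bom_j}$ fixes $\grave H_{i,k}$. Moreover,
\begin{equation}\label{eq:HA}
[\grave H_{i,k},B_j]=b_{ijk}A_{j,k}-\mathfrak C^k\,b_{\tau(i)jk}A_{j,-k}\qquad(j\in\I_0).
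\end{equation}
Finally, the counit of $\gTh_i(z)$ is $1$. This is read off from the rank one formulae for $\gTh_i(z)$ in \cite[\S2.6]{LP26} (with $q_i$ in place of $q$), since the counit kills all braid group images of the $B_j$.

For $0\neq b\in\Ui$, let $\ini(b)$ be the component of $b$ on which $\lambda$ is least. Iterating \eqref{eq:WZ} gives $\bT_{\bom_j}\mi(b)\Upsilon'=\Upsilon'T_{\bom_j}\mi(b)$. The weights of $\Upsilon'-1$ are nonempty sums of positive roots made negative by $\bom_j$, and $\lambda>0$ on these. Hence
\[
\ini(\bT_{\bom_j}^{\pm1}b)=T_{\bom_j}^{\pm1}\ini(b).
\]
It follows that $\ini(A_{j,r})=x^-_{j,-r}$. It also follows that the finite set of weights of $\ini(\grave H_{i,k})$ is stable under all the translations $\bom_j$. So these weights are fixed by the $\bom_j$, and $\lambda$ vanishes on them. That is, $\grave H_{i,k}\in\Ui_{\lambda\geq0}$.

If $y$ is semistable, then by \eqref{eq:Sigma} the functional $\varphi_y$ kills every term of the product in (D3) which involves $\Xi^>-1$. As $\lambda(\wt y)=0$, the remaining terms of weight $-\wt y$ do not involve $\Xi^<-1$ either. So $y\in\cH^-_{\cC_0}$, and $\theta(y)\in\cH$ by \eqref{eq:thetap}. Theorem \ref{thm:hc}(c) now gives $\hc(\grave H_{i,k})\in\cH$.

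Taking the component of \eqref{eq:HA} with $\lambda=-\lambda(\alpha_j)$ shows that
\[
\hc(\grave H_{i,k})-\mathfrak C^kh_{\tau(i),k}+h_{i,-k}
\]
commutes with $F_j$ for every $j\in\I_0$. By Lemma \ref{lem:cent}(b) it is a scalar, and applying the counit shows that it is zero. By \eqref{eq:thetadelta}, $\theta(h_{i,-k})=-C^kh_{\tau(i),k}$. So Lemma \ref{lem:low} forces $\mathfrak C=C$, and $\hc(\grave H_{i,k})=-h_{i,-k}-\theta(h_{i,-k})$. The claim follows from \eqref{eq:thetap} and the injectivity of $\hc$.
\end{proof}

In type $\mathsf{AIII}_N^{(\tau)}$, formula \eqref{eq:C} gives $C=q^{N+3}\prod c_i$ for odd $N$, and $C=q^{N+1}\prod c_i$ for even $N$. These are the values found in \cite{LP26}.

\section{Coproduct formula}\label{sec:cop}

We return to an arbitrary affine Satake diagram and chamber.

\begin{thm}\label{thm:coproduct}
For $\gamma\in\Gamma_\cC$, we have
\[
\Delta(\bTh_\gamma(z))\equiv\bTh_\gamma(z)\otimes\bY^-_\gamma(z\mi)\bY^+_{\tau\gamma}(Cz)\equiv\bTh_\gamma(z)\otimes\bTh_\gamma(z)
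\]
modulo $(\Ui\otimes\Uq_+)[[z]]$.
\end{thm}

\begin{proof}
Let $y=p_{\gamma,-k}$, $\mu=k\delta$ and $P=P_{\gamma,k}$. We first show that the weights in the second tensor factor of $\Delta(P)$ lie in $\cM$.

Let $j\in X$. By \eqref{eq:perp}, both $\cC$ and $s_j\cC$ contain $\gamma$, and $\alpha_j$ has opposite signs on them. By Proposition \ref{pro:chamber}(d), neither $-\alpha_j$ nor $\alpha_j-\mu$ lies in $\Sigma(y)$. So $\varphi_y$ vanishes on $E_j\Nq^+$, by \eqref{eq:Sigma}. In the construction of $B_y$ we may therefore take $\Lambda_j=0$ for all $j\in X$. Then $K_jm=m$, and $E_jm=0$ by \eqref{eq:Sigma2}, so $F_jm=0$. Hence $\Nq^+m$ is stable under the algebra $\Nq^+\Uq^0\Nq_X^-$, which contains $\theta\mi(\Nq^-)$.

Now expand $\Delta(B_y)=\langle m_0^*,(\Delta\otimes\id)(\cK)\,m\rangle$ using \eqref{R2}; the automorphism $\kappa$ only inserts elements of $\Uq^0$. In a given term, the middle tensor factor receives a weight $-\nu$ from $\cK_1$, weight $0$ from $\cK_2$, and a weight $\nu'$ from $\cK_3$. By the order of the factors in \eqref{R2}, the first operator applied to $m$ lies in $\Nq_\nu^+$, and the last one has weight $\sigma\nu'$. So in a nonzero term, $\Nq_\nu^+m\neq0$ and $\Lambda-\sigma\nu'$ is a weight of $\Nq^+m$. By \eqref{eq:Sigma2},
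\[
\nu'-\nu\in\Sigma(y)+\sigma(\mu+\Sigma(y))\subset\cM .
\]

It follows that $\Delta(P)\equiv D$ modulo $\Ui\otimes\Uq_+$, where $D$ is the part of $\Delta(P)$ whose second factor has weights in $\Z\delta$. We have $D\in\Ui_{\lambda\geq0}\otimes\Uq$. The element $(\hc\otimes\id)(D)$ is the corresponding part of $\Delta(\hc P)$. By Proposition \ref{pro:chamber}(d), it equals $\hc P\otimes1+1\otimes\hc P$. Since $\hc$ is injective, $D=P\otimes1+1\otimes\hc P$. Exponentiating gives the first congruence. The second follows from Theorem \ref{thm:main}.
\end{proof}

\section{Boundary $q$-characters}\label{sec:qchar}

We follow the algebraic approach of \cite{Pr, LP25, LP26}. Let $M$ be a finite-dimensional $\Ui$-module. For $\mathbf f=(f_\gamma)$ in the group $(1+z\Bbbk[[z]])^{\Gamma_\cC}$, let $M_{\mathbf f}$ be the joint generalized eigenspace on which $\bTh_\gamma(z)$ has eigenvalue $f_\gamma$. The \emph{boundary $q$-character} of $M$ is the element
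\[
\chi^\imath_q(M)=\sum_{\mathbf f}\dim M_{\mathbf f}\,[\mathbf f]
\]
of the group ring.

Let $V$ be a finite-dimensional $\Uq$-module of type 1. Each monomial of its $q$-character $\chi_q(V)$ determines a joint eigenvalue $(g_i^\pm(z))_{i\in\I_0}$ of the currents $\bY^\pm_{\varpi_i}(z)$. Write $\cC=w\cC_0$. Let $\varrho$ be the ring homomorphism sending this monomial to $[\mathbf f]$, where
\[
f_\gamma(z)=g_i^-(z\mi)\,g_{i'}^+(Cz)\qquad\text{for }\gamma=w\varpi_i\in\Gamma_\cC,\quad\tau\gamma=w\varpi_{i'} .
\]

\begin{thm}\label{thm:qchar}
We have $\chi_q^\imath(M\otimes V)=\chi_q^\imath(M)\,\varrho(\chi_q(V))$. In particular, the restriction of $V$ to $\Ui$ has boundary $q$-character $\varrho(\chi_q(V))$.
\end{thm}

\begin{proof}
Filter $V$ by the value of $(\xi,\cdot)$ on weights. The elements of $\Uq_+$ strictly increase this value. By Theorem \ref{thm:coproduct}, $\bTh_\gamma(z)$ preserves the induced filtration of $M\otimes V$. It acts on the associated graded space by $\bTh_\gamma(z)\otimes\bY_\gamma^-(z\mi)\bY^+_{\tau\gamma}(Cz)$. Since $T_w$ is implemented by an operator on $V$, the currents $\bY^\pm_{w\varpi_i}(z)$ and $\bY^\pm_{\varpi_i}(z)$ have the same joint spectrum. This proves the formula. For the last statement, take for $M$ the module given by the counit, on which $\bTh_\gamma(z)$ acts by $1$.
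\end{proof}

\appendix

\section{Specialization}\label{app}

Let $q_0\in\C^\times$ not be a root of unity, and let the parameters $c_i$, $\mathsf s_i$ be complex numbers. Choose a valuation ring $\cA$ of $\Bbbk$ dominating $\C[q]_{(q-q_0)}$. Its residue field is $\C$. Let $\Uq_\cA$ be the $\cA$-algebra generated by the $E_i$, $F_i$ and $K_\mu$, and put $\Uq_{q_0}=\Uq_\cA\otimes_\cA\C$. Let $\Ui_{q_0}\subset\Uq_{q_0}$ be generated by the images of the generators of $\Ui$.

\begin{pro}
The elements $P_{\gamma,k}$ lie in $\Uq_\cA$. Their images are commuting elements of $\Ui_{q_0}$ which satisfy the congruences of Theorems \ref{thm:main} and \ref{thm:coproduct}, and are determined by the former.
\end{pro}

\begin{proof}
The algebra $\Uq_\cA$ has a triangular decomposition and is stable under $\theta$ and the $T_w$. The weight spaces of its two halves are finitely generated and torsion-free, hence free. By Nakayama's lemma, we can choose the monomials $F_J$ to form an $\cA$-basis. Induction on the order shows that $\Ui\cap\Uq_\cA$ consists of the sums $\sum B_Jx_J$ with $x_J\in\Uq_\theta^0\Nq_X^+\cap\Uq_\cA$. So its image in $\Uq_{q_0}$ is $\Ui_{q_0}$, and the proof of Lemma \ref{lem:low} applies to $\Ui_{q_0}$. As in \eqref{eq:lowzero}, we get
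\begin{equation}\label{eq:q0}
\Ui_{q_0}\cap(\Uq_{q_0})_{\lambda>0}=0 .
\end{equation}

The determinant of $(b_{ijk})_{i,j}$ is a Laurent polynomial in $q$ whose zeros are roots of unity, by the explicit formulae for these matrices \cite{Da98, Da00}. Hence $p_{\gamma,\pm k}\in\Uq_\cA$. Suppose $P_{\gamma,k}\notin\Uq_\cA$. Then, for some $a$ in the maximal ideal of $\cA$, the element $aP_{\gamma,k}$ lies in $\Uq_\cA$ and has nonzero image in $\Uq_{q_0}$. The image of $a\hc(P_{\gamma,k})$ is zero, which contradicts \eqref{eq:q0}. So $P_{\gamma,k}\in\Uq_\cA$. The commutativity and the congruences now specialize, and uniqueness follows from \eqref{eq:q0}.
\end{proof}

\end{document}
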